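\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\A}{\mathbb{A}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathbb{G}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Card}{\operatorname{Card}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\sub}[1]{\bigskip\noindent{\it #1}\par\nopagebreak\noindent\ignorespaces}

\newtheorem*{ThmA}{Theorem A}
\newtheorem*{ThmB}{Theorem B}
\newtheorem*{ThmC}{Theorem C}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{The Linearity Problem for Automorphism Groups of Affine Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
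Let $X$ be a normal affine surface over an algebraically closed field of any characteristic. The abstract group $\Aut X$ is linear, with exactly two exceptions: $X$ is a torus, or $X$ carries actions of $\G_a$ and $\G_m$ with different general orbit closures. Over a finite field, the automorphism group of every affine surface is linear.
\end{abstract}

\section*{Introduction}

A group is {\it linear over a field $L$} if it is isomorphic to a subgroup of some $\GL(n,L)$, and {\it linear} if this holds for at least one field. By an {\it affine surface} we mean an integral affine variety $X$ of dimension two. Its automorphism group $\Aut X$ is viewed as an abstract group.

These groups have much in common with linear groups. Their finitely generated subgroups are residually finite \cite{BL}, and over $\mathbb C$ they satisfy the Tits alternative \cite{U}. Yet Cornulier \cite{Co} showed that the automorphism group of the plane is nonlinear in characteristic zero, and Mathieu \cite{Ma} proved that it is linear exactly when the ground field is finite. For other surfaces, much is known about generators and relations \cite{DG}\cite{BD1}\cite{BD2} and about the identity component \cite{PZ}. To our knowledge, however, the following question had no answer:

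\medskip
\centerline{\it for which affine surfaces $X$ is the group $\Aut X$ linear?}
\medskip

\noindent We answer it over algebraically closed fields and over finite fields.

\begin{ThmA}
Let $X$ be a normal affine surface over an algebraically closed field $K$. The group $\Aut X$ is nonlinear if and only if

(i) $X\simeq\G_m\times\G_m$, or

(ii) $X$ has nontrivial actions of $\G_a$ and of $\G_m$ whose general orbits have different closures.

\noindent In all other cases, $\Aut X$ is linear over $K(t)$.
\end{ThmA}

In particular, $\Aut X$ is linear as soon as $X$ has no nontrivial $\G_m$-action.

An {\it $\A^1$-fibration} will always mean a surjective morphism onto a smooth {\it affine} curve, whose generic fibre is the affine line. The largest groups occur when $X$ has at least two such fibrations. These are the Gizatullin surfaces, see \cite{Gi}\cite{Du}, and for them there is a more precise statement.

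\begin{ThmB}
Let $X$ be a normal affine surface over an algebraically closed field $K$, with at least two $\A^1$-fibrations. If $X$ has a nontrivial $\G_m$-action, then $\Aut X$ is nonlinear. Otherwise a subgroup of finite index of $\Aut X$ embeds in $\SL(2,K[t])$.
\end{ThmB}

Both cases occur, see Section 8. Over a finite field the exceptions disappear, and normality is not needed.

\begin{ThmC}
For any affine surface $X$ over a finite field of characteristic $p$, the group $\Aut X$ is linear over $\F_p(t)$.
\end{ThmC}

The case $X=\A^2$ of Theorem C is due to Mathieu, who also showed that the statement fails for $\A^3$ \cite{Ma}.

Section 1 contains the group theory and Section 2 the basic facts on completions. Surfaces without $\A^1$-fibration are treated in Section 3, and the stabilizer of one fibration in Section 4. When there are two fibrations, Section 5 provides a tree on which $\Aut X$ acts. Theorems A and B are proved in Section 6, and Theorem C in Section 7.

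The tree is a variant of the constructions of Danilov and Gizatullin \cite{DG} and of Blanc and Dubouloz \cite{BD1}. Section 3 uses the calculus of weighted graphs as in \cite{FKZ}\cite{PZ}, and the integral affine structure of \cite{GHK}. We give full proofs, since all characteristics and all types of boundary are needed. The embedding of free products of additive groups in $\SL(2,K[t])$ was used for the plane in \cite{Ma}. For a general surface, the main point is to find such a free product {\it of finite index}. As the tree may have infinitely many orbits of vertices, this requires bounds that are uniform over all fibrations.

\section{Criteria for Linearity and Nonlinearity}

In this section, $K$ is a field and $V$ is the additive group of $K[t]$. We will freely use that linearity over a field passes to overgroups of finite index, and descends along finite field extensions.

\sub{1.1 A nonlinearity criterion}

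\begin{lemma}\label{nonlinear}
Assume that $K$ is algebraically closed. Let $\lambda:K^*\to\Gamma$ be a group morphism and let $\alpha,\beta$ be integers with $\beta\neq0$. Assume that for every large $n$ there is $u_n\in\Gamma$ which commutes with $\lambda(s)$ exactly when $s^{\beta n-\alpha}=1$. Then $\Gamma$ is nonlinear.
\end{lemma}

\begin{proof}
Suppose that $\Gamma\subset\GL(d,L)$, with $L$ algebraically closed. Let $M$ be the group of roots of unity in $K$ whose order is invertible in $L$. The group $\lambda(M)$ is diagonalizable, so the space of $d\times d$ matrices is a sum of eigenspaces for finitely many characters of $M$. The group
$$M_n=\{s\in M\mid s^{\beta n-\alpha}=1\}$$
is the intersection of the kernels of the characters occurring in $u_n$. Hence there are only finitely many groups $M_n$. Each is finite. But every large prime divides some $\beta n-\alpha$, hence the order of some $M_n$, a contradiction.
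\end{proof}

\sub{1.2 Free products of additive groups}
A {\it $V$-product} is a group of cardinality at most $\Card V$ which is the free product of a free group and of groups isomorphic to subgroups of $V$.

\begin{lemma}\label{free}
Every $V$-product embeds in $\SL(2,K[t])$.
\end{lemma}

\begin{proof}
The upper and the lower unipotent matrices with off-diagonal entry in $tK[t]$ generate a copy of $V*V$, see \cite{N} or \cite[Section 6]{Ma}. The kernel of the projection of $V*V$ onto one factor is a free product of $\Card V$ copies of $V$. The free product of two of these copies contains a free group of rank $\Card V$, namely the kernel of its map to $V\times V$. The remaining copies receive the other factors.
\end{proof}

\sub{1.3 Groups acting on trees}

\begin{lemma}\label{tree}
Let $\Gamma$ be a group of cardinality at most $\Card V$ acting on a tree, and let $c$ be an integer. Assume that each vertex stabilizer $\Gamma_v$ has a normal subgroup $U_v$ of index at most $c$, which embeds in $V$ and acts freely on the edges at $v$. Then $\Gamma$ contains a $V$-product of finite index.
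\end{lemma}

\begin{proof}
An edge stabilizer has order at most $2c$. So, after doubling $c$ and subdividing, we can assume that there is no inversion. Then $\Gamma$ is the fundamental group of a graph of groups \cite{S}, and each edge group injects into the adjacent quotients $\Gamma_v/U_v$.

Let each of these quotients act freely on a set $\Omega$ with $c!$ elements. Two free actions of a finite group on $\Omega$ are conjugate. Hence these actions extend to an action of $\Gamma$. Its kernel has finite index, has trivial edge stabilizers, and its vertex stabilizers are conjugates of the groups $U_v$. By Bass--Serre theory it is a $V$-product.
\end{proof}

\section{Completions of Affine Surfaces}

From here to the end of Section 6, $K$ is algebraically closed, $X$ is a normal affine surface over $K$ and $\Gamma=\Aut X$. Let $Y$ be the minimal resolution of $X$. We have $\Gamma=\Aut Y$, and $Y$ contains no $(-1)$-curve.

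\sub{2.1 Boundary curves}
A {\it completion} is a smooth projective surface $S\supset Y$ whose boundary $D=S\setminus Y$ is a simple normal crossing divisor. Any two completions are dominated by a third one, through blow-ups of boundary points. A {\it boundary curve} is a component of the boundary of some completion, identified with its strict transforms. The group $\Gamma$ permutes the completions and the boundary curves.

Since $X$ is affine, $D$ is connected and its intersection form is not negative semidefinite. The group $\Aut(S,D)$ is a linear algebraic group, acting faithfully on $H^0(S,nD)$ for large $n$. Let $\delta$ be the absolute value of the determinant of the intersection matrix of $D$. Let $\rho$ be the Picard number of $S$ minus the number of components of $D$. Both are unchanged by blow-ups, so they depend only on $X$.

\begin{lemma}\label{unique}
Let $S$ and $S'$ be completions. Assume that any boundary curve appearing in only one of them has self-intersection $\leq-2$ there. Then $S=S'$.
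\end{lemma}

\begin{proof}
Let $Z$ be a smooth projective surface dominating $S$ and $S'$, with minimal Picard number. If $Z\to S'$ is not an isomorphism, it contracts a $(-1)$-curve. By minimality, this curve is not contracted in $S$. Its image is a boundary curve of $S$, of self-intersection $\geq-1$, which does not appear in $S'$. This is excluded, so $Z=S'$. Likewise $Z=S$.
\end{proof}

\sub{2.2 Special points}
Let $z$ be a point of a component $E$ of $D$. The {\it branch} of $E$ at $z$ is the connected component of $\overline{D\setminus E}$ through $z$; it is empty if $z$ is not a node of $D$. A blow-up either leaves the intersection form of a branch unchanged, or adds an orthogonal summand $(-1)$. So negative definiteness of a branch, and the absolute value of its determinant, do not depend on the completion.

The point $z$ is {\it special} if it is a node in every completion where $E$ appears. If $z$ is not special, then its branch can be contracted to a smooth point in any such completion, and the result is again a completion. This follows from the factorization of birational morphisms into blow-ups. A branch which can be contracted has determinant $\pm1$, and contains a $(-1)$-curve unless it is empty.

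\sub{2.3 Fibrations}
We use the following standard facts, valid in any characteristic, see \cite{Mi}.

(F1) On a smooth projective surface, a smooth rational curve of self-intersection $0$ is a fibre of a $\P^1$-fibration.

(F2) Let $C$ be a section of a $\P^1$-fibration of a smooth projective surface. Any reducible fibre contains a $(-1)$-curve disjoint from $C$. The union of $C$ and of a fibre is a simple normal crossing tree, and any proper set of components of a fibre is negative definite.

(F3) The general orbits of a nontrivial $\G_a$-action on $X$ are the general fibres of an $\A^1$-fibration, and every $\A^1$-fibration arises in this way.

Let $\cP$ be the set of $\A^1$-fibrations of $X$, up to isomorphism of the base. A {\it twig} is a chain $D_1,\dots,D_r$ of rational components of $D$, such that $D_1$ carries at most one node of $D$ and each $D_i$ at most two.

\begin{lemma}\label{twig}
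If a twig contains a curve of self-intersection $\geq0$, then $\cP\neq\emptyset$.
\end{lemma}

\begin{proof}
Let $D_i^2\geq0$. First assume that $D_i$ carries at most one node. If it carries none, then $D=D_i$ and $D_i^2>0$. In both cases, repeated blow-ups at one point of $D_i$ make it a $0$-curve with exactly one node. By (F1) it is a fibre of a $\P^1$-fibration, and the horizontal part of the boundary is a section. The restriction to $Y$ has an affine base, so it descends to an $\A^1$-fibration of $X$.

If $D_i$ carries two nodes, blow up the one which is not on $D_{i-1}$ until $D_i^2=0$. Blow it up once more and contract $D_i$. This replaces $D_i$ by another $0$-curve and adds $1$ to $D_{i-1}^2$. Repeating, we reach $D_{i-1}^2\geq0$, and we conclude by induction on $i$.
\end{proof}

\section{Surfaces without $\A^1$-fibration}

In this section we assume that $\cP=\emptyset$, and we describe $\Gamma$ up to finite index.

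\sub{3.1 The core}
A boundary curve is {\it essential} if it is not rational or has at least three special points. When it is created, the exceptional curve of a blow-up is rational with at most two nodes. So the essential curves appear in every completion.

The {\it core} of a completion is the smallest connected subgraph of the dual graph of $D$ containing all essential curves and all cycles. Blowing up a node of the core subdivides an edge of it, and other blow-ups leave it unchanged. We can therefore speak of {\it core curves}, and $\Gamma$ permutes them. A completion is {\it good} if all its boundary curves outside the core have self-intersection $\leq-2$.

\begin{lemma}\label{good}
Good completions exist, and the core is not empty. Any two good completions are dominated by a third one through blow-ups of core nodes.
\end{lemma}

\begin{proof}
Choose a completion with as few curves outside the core as possible. If one of them had three nodes, one of these would not be special. Its branch could be contracted, so it would contain no essential curve and no cycle, and it would miss the core. This contradicts minimality. Hence the curves outside the core form twigs. By minimality they are not $(-1)$-curves, so the completion is good by Lemma \ref{twig}. If the core were empty, $D$ would be a negative definite chain, which is impossible.

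Given two good completions, blow up core nodes on both until they have the same core curves. They remain good, and they coincide by Lemma \ref{unique}.
\end{proof}

The core nodes are special, since their branches cannot be contracted. Thus a core curve which is not essential has exactly two core nodes.

\sub{3.2 Developing the core}
In a good completion, let $E_0,\dots,E_n$ be a path without backtracking in the core, such that $E_1,\dots,E_{n-1}$ are not essential. Choose a positive basis $w_0,w_1$ of $\Z^2$ and define the next vectors by
$$w_{i-1}+w_{i+1}=-(E_i^2)\,w_i .$$
Consecutive vectors form positive bases, so they subdivide a sector of the universal cover of $\R^2\setminus\{0\}$. Blowing up the node between $E_i$ and $E_{i+1}$ inserts the vector $w_i+w_{i+1}$. Hence the rational rays of the sector correspond bijectively to the core curves along the path, in all good completions. By Lemma \ref{good}, this correspondence is intrinsic up to $\SL(2,\Z)$.

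\begin{lemma}\label{rigid}
One of the following assertions holds.

(a) A subgroup of finite index of $\Gamma$ preserves a $\P^1$-fibration of some completion and acts trivially on its base.

(b) $\Gamma$ normalizes an algebraic torus $T\subset\Gamma$, possibly trivial, and $\Gamma/T$ is countable and virtually free.
\end{lemma}

\begin{proof}
Let $A$ be the normal subgroup of $\Gamma$ fixing every core curve, and let $S$ be a good completion. By Lemma \ref{unique}, $A$ is the subgroup of $\Aut(S,D)$ fixing the curves and the nodes of the core. So it is a linear algebraic group. By (F3) it contains no $\G_a$, and its identity component is a torus $T$. An extension of a free group by a finite group splits. Hence (b) holds whenever $\Gamma/A$ is countable and virtually free.

\smallskip\noindent
{\it Step 1: there is no essential curve.} The core is a cycle. Unroll it into a bi-infinite path and develop this path as above. Let $\Gamma^+$ be the subgroup preserving the orientation of the cycle, and let $\widetilde\Gamma$ be the group of all lifts of elements of $\Gamma^+/A$ to the path. It is a central extension of $\Gamma^+/A$ by the group $\Z$ of deck transformations.

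Through its action on the sector, $\widetilde\Gamma$ embeds in the preimage of $\SL(2,\Z)$ in the universal cover of $\SL(2,\R)$. This preimage is the braid group $B_3$, which contains $F_2\times\Z$ with finite index. Let $\widetilde\Gamma'=\widetilde\Gamma\cap(F_2\times\Z)$, and let $\zeta$ generate the deck transformations lying in $\widetilde\Gamma'$. If the $F_2$-component of $\zeta$ is nontrivial, then $\widetilde\Gamma'$ lies in the centralizer $\Z^2$ of $\zeta$. Otherwise $\widetilde\Gamma'/\langle\zeta\rangle$ embeds in the product of $F_2$ and a finite group. In both cases $\Gamma/A$ is countable and virtually free.

\smallskip\noindent
{\it Step 2: there is an essential curve.} Let $\Gamma'$ be the subgroup of finite index fixing each essential curve and each of its special points. The essential curves cut the core into paths $E_0,\dots,E_n$. On the sector of such a path, $\Gamma'$ acts by elements of $\SL(2,\Z)$ fixing $w_0$ and $w_n$. If $w_n\neq\pm w_0$ for every path, then $\Gamma'\subset A$ and (b) holds.

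Otherwise, some sector contains a half-turn. After blowing up core nodes, let $w_j=-w_0$ be the vector at one half-turn from $w_0$. The chain $E_1,\dots,E_{j-1}$ has the self-intersections of a fibre of a toric $\P^1$-fibration. So it contracts to a $0$-curve, and by (F1) it supports a fibre of a $\P^1$-fibration. The construction is intrinsic, hence $\Gamma'$ preserves this fibration.

The curve $E_0$ dominates the base. It is essential and has a special point, so the group of its automorphisms fixing the special points is finite. Therefore $\Gamma'$ acts on the base through a finite group, and (a) holds.
\end{proof}

\section{The Stabilizer of an $\A^1$-fibration}

Let $\pi:X\to B$ be an $\A^1$-fibration and let $G_\pi\subset\Gamma$ be its stabilizer. We call $\pi$ {\it mobile} if $G_\pi$ acts on $B$ through an infinite group.

\sub{4.1 Adapted completions}
On a suitable completion, $\pi$ extends to a $\P^1$-fibration $S\to\overline B$. The boundary has a unique horizontal component $C_\pi$, which is a section. By (F2), we can contract vertical $(-1)$-curves of the boundary as long as there are any. Then the fibres over $\overline B\setminus B$ are irreducible, and the other vertical boundary curves have self-intersection $\leq-2$. Such a completion is called {\it adapted} to $\pi$, and its reducible fibres are called {\it degenerate}.

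Two adapted completions agree over $B$. Indeed, one can be modified over $\overline B\setminus B$ so as to agree with the other there, and then Lemma \ref{unique} applies. Let $Z$ be the preimage of $B$ with $C_\pi$ removed. Contracting the fibre components disjoint from $C_\pi$, we get a $G_\pi$-equivariant morphism from $Z$ to an affine line bundle over $B$. If no fibre is degenerate, this bundle is $X$ itself.

\sub{4.2 Simple fibrations}
We call $\pi$ {\it simple} if $B\simeq\A^1$ and at most one fibre is degenerate. The bundle is then a plane with coordinates $x,y$, where $\pi=x$. The surface $Z$ is the blow-up of a cluster of $N\geq0$ points, possibly infinitely near, lying over the line $x=0$. The group $G_\pi$ consists of the maps
$$(x,y)\mapsto(ax+b,\;cy+f(x)),\qquad a,c\in K^*,\ b\in K,\ f\in K[x],$$
which lift to $Z$ and preserve $Y\subset Z$. If $N>0$, then $b=0$. The maps with $a=c=1$ and $b=0$ are the {\it translations}. Let $U_\pi$ be the group of translations in $G_\pi$ with $f(0)=0$.

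Let $G_\pi^m$ be the algebraic subgroup of $G_\pi$ defined by $\deg f\leq m$. It depends on the choice of $y$, but the set of translations that it contains does not.

An automorphism which is the identity modulo $x^k$, with $k\geq2$, lifts to the blow-up of a point over $x=0$, and the lift is the identity modulo $x^{k-1}$. Hence $U_\pi$ contains all translations with $f\in x^{N+1}K[x]$, and
$$G_\pi=U_\pi\,G_\pi^N .$$
Any one-parameter subgroup $\lambda:\G_m\to G_\pi^m$ is diagonalizable on the span of $y,1,x,\dots,x^m$. So if $N>0$, after a change of $y$ it has the form
\begin{equation}\label{diag}
\lambda(s)(x,y)=(s^\beta x,\;s^\alpha y).
\end{equation}

\begin{lemma}\label{mobile}
If $\pi$ is mobile, then $G_\pi$ contains a $\G_m$-action which is nontrivial on $B$, and $G_\pi$ is nonlinear.
\end{lemma}

\begin{proof}
Remove from $B$ the points with degenerate fibre. The remaining affine curve has infinitely many automorphisms, so it is $\A^1$ or $\G_m$. Hence either $X=B\times\A^1$ with $B=\A^1$ or $\G_m$, or $\pi$ is simple with $N>0$.

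In the first case, set $\lambda(s)(x,y)=(sx,y)$. In the second case, the character $a$ of $G_\pi^N$ has infinite image, so it is nontrivial on some one-parameter subgroup $\lambda$. In both cases we obtain (\ref{diag}) with $\beta\neq0$. For large $n$, the map $u_n:(x,y)\mapsto(x,y+x^n)$ lies in $G_\pi$. It commutes with $\lambda(s)$ exactly when $s^{\beta n-\alpha}=1$, and Lemma \ref{nonlinear} applies.
\end{proof}

\begin{lemma}\label{bound}
Let $\pi$ be simple and not mobile. There is an integer $\nu$, depending only on $N$, with the following properties.

(i) $U_\pi$ is normal in $G_\pi$, of index at most $\nu$.

(ii) For any choice of $y$, the group $G_\pi^1$ has at most $\nu$ components. Its identity component is trivial or equal to
$$H_\pi=\{(x,y)\mapsto(x,y+\tau x)\mid\tau\in K\}.$$
\end{lemma}

\begin{proof}
We have $N>0$, since the projection of $\A^2$ is mobile. So $U_\pi$ is normal.

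\smallskip\noindent
{\it Step 1: the identity component of $G_\pi^m$ lies in $U_\pi$.} Suppose that $G_\pi^m$ contains a nontrivial one-parameter subgroup (\ref{diag}). Then $\beta=0$ and $\alpha\neq0$, and $\lambda$ fixes each point of the cluster. Its only fixed point on the line $x=0$ is the origin. A toric exceptional curve over the origin has a coordinate $y^i/x^j$ with $i>0$, so $\lambda$ fixes only its two toric points. By induction, the cluster is fixed by the whole diagonal torus. This torus then lies in $G_\pi$, so $\pi$ is mobile, a contradiction.

Thus the identity component is unipotent and consists of translations. It fixes a point of the cluster on the line $x=0$, so $f(0)=0$.

\smallskip\noindent
{\it Step 2: the number of components.} The ordered clusters of $N$ points of $\A^2$ are the points of a variety, obtained by iterated blow-ups \cite{Kl}. The group of all triangular maps with $\deg f\leq m$ acts on this variety. The stabilizers are the fibres of a morphism of finite type, so their number of components is bounded in terms of $m$ and $N$. The stabilizer of our ordered cluster is a subgroup of $G_\pi^m$ of index at most $N!$. Taking $m=N$ gives (i), and taking $m=1$ gives (ii).
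\end{proof}

\sub{4.3 Fibres at infinity}
Let $\pi$ be simple. A {\it fibre at infinity} of $\pi$ is a boundary curve $F$ which is the fibre over $\infty$ in an adapted completion. Its {\it level} is the integer $m=-C_\pi^2$, computed in that completion.

Blowing up $F\cap C_\pi$ and contracting $F$ gives a fibre at infinity $F^+$ of level $m+1$. Doing the same at another point $z\in F$ gives a fibre at infinity $F_z$ of level $m-1$, and $(F_z)^+=F$. In any completion dominating that of $F$, the curve which meets $C_\pi$ over $\infty$ is one of $F,F^+,F^{++},\dots$

If $F$ has level $1$, its completion contracts to the Hirzebruch surface of index $1$. So for a suitable $y$, the stabilizer of $F$ in $G_\pi$ is $G_\pi^1$, and $y/x$ is a coordinate on $F\setminus C_\pi$.

\section{The Tree of a Surface with Two $\A^1$-fibrations}

In this section we assume that $\Card\cP\geq2$. The curves $C_\pi$, for $\pi\in\cP$, will be called the {\it sections}.

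\sub{5.1 The shape of the boundary}
Let $\pi\neq\pi'$ be in $\cP$. A general fibre of $\pi'$ dominates the base of $\pi$, so this base is $\A^1$. By (F2), every boundary is therefore a tree of rational curves. The following notions are unaffected by blow-ups: a boundary curve lies {\it between} two others, and a point of a boundary curve {\it leads to} another curve.

The function $\pi$ is a nonconstant polynomial on the generic fibre of $\pi'$. Hence it has a pole along $C_{\pi'}$, that is, $C_{\pi'}$ lies over $\infty$ for $\pi$.

\begin{lemma}\label{chain}
Let $\pi\in\cP$.

(i) A boundary curve lying over $\infty$ for $\pi$ has at most one special point besides the point leading to $C_\pi$.

(ii) The boundary of an adapted completion is a chain $F,C_\pi,R_1,\dots,R_r$ with $R_i^2\leq-2$.

(iii) The fibration $\pi$ is simple, and $N\leq\rho+\delta$.
\end{lemma}

\begin{proof}
(i) Take a completion containing the curve, on which $\pi$ extends, and contract the fibre over $\infty$ step by step. Either the curve is the last one left, or at some step it is the $(-1)$-curve to be contracted. At that moment it has at most two nodes, one of which leads to $C_\pi$.

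(ii) Choose $\pi'\neq\pi$. The curve $C_\pi$ and the vertical boundary curves over $\A^1$ lie in one branch of $C_{\pi'}$, hence over $\infty$ for $\pi'$. Their nodes pointing away from $F$ are special, since the corresponding branches contain no $(-1)$-curve. By (i) applied to $\pi'$, each of these curves has at most one such node.

(iii) A degenerate fibre contains a $(-1)$-curve disjoint from $C_\pi$. This curve is not contained in $Y$, so it meets some $R_i$. As all the $R_i$ lie in one fibre, $\pi$ is simple. The Picard number of $S$ is $N+2$, so $N=\rho+r$. Finally $F^2=0$, so $\delta$ is the absolute value of the determinant of the chain $R_1,\dots,R_r$. This is at least $r+1$.
\end{proof}

Each node of $D$ divides $D$ into two {\it sides}.

\begin{lemma}\label{node}
Assume that both sides of a node $E_1\cap E_2$ are negative definite. Let $E$ be a boundary curve strictly between $E_1$ and $E_2$. Then the two points of $E$ leading to $E_1$ and $E_2$ are special, and their branches are negative definite.
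\end{lemma}

\begin{proof}
Write $d(W)$ for the determinant of the opposite of the intersection matrix of $W$, with $d(\emptyset)=1$. Let $W_i$ be the side containing $E_i$, and blow up the node. The branch of the exceptional curve containing $E_i$ is $W_i$, with $E_i^2$ lowered by one. It is negative definite, and its determinant is $d(W_i)+d(W_i-E_i)\geq2$. So it cannot be contracted.

Both sides of the two new nodes are again negative definite. Since $E$ is created by finitely many blow-ups of nodes, the lemma follows by induction.
\end{proof}

\sub{5.2 A first tree}
Let $\Lambda$ be the set of boundary curves lying strictly between two sections. It contains no section. If $E\in\Lambda$ and $\pi\in\cP$, then $E$ lies between $C_\pi$ and some other section, so it lies over $\infty$ for $\pi$. A curve strictly between $E$ and a section, or between two elements of $\Lambda$, is again in $\Lambda$. A point of $E$ which leads to an element of $\Lambda$ also leads to a section.

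Every branch of a curve $E\in\Lambda$ is negative definite. Indeed, it misses some section $C_\pi$, so it is a proper part of the fibre of $\pi$ over $\infty$.

Let $\cV$ be the set of curves of $\Lambda$ with at most one special point. Two elements of $\cV$ are declared adjacent if no element of $\cV$ lies strictly between them.

\begin{lemma}\label{firsttree}
The graph $\cV$ is a tree. Each point of a curve $E\in\cV$ leads to at most one neighbour of $E$.
\end{lemma}

\begin{proof}
Suppose that three distinct points of a curve $E\in\Lambda$ lead to sections. If $E$ had two special points, one of the three would differ from both, contradicting Lemma \ref{chain}(i). So $E\in\cV$.

Take finitely many elements of $\cV$ and a completion containing them, and let $\Delta$ be the subtree of the dual graph that they span. By Lemma \ref{node}, any element of $\cV$ lying between two of them is already a vertex of $\Delta$. By the previous paragraph, each vertex of valence at least three in $\Delta$ belongs to $\cV$. So the graph induced on $\cV\cap\Delta$ is obtained from $\Delta$ by erasing some vertices of valence two. The lemma follows; we see below that $\cV$ is not empty.
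\end{proof}

\sub{5.3 The tree $\cT$}
Let $E\in\cV$. Contract the branches of $E$ at its nonspecial points. By Lemma \ref{chain}(i), the remaining branch, if there is one, can be contracted to a chain, and then to a chain without $(-1)$-curves. This gives a completion $S_E$ whose boundary is a chain $E,R_1,\dots,R_r$ with $R_i^2\leq-2$. It is unique by Lemma \ref{unique}. So the stabilizer $G_E$ of $E$ in $\Gamma$ is a linear algebraic group acting on $S_E$.

The boundary of $S_E$ is not negative semidefinite. Hence either $E^2\geq1$, or $E^2=0$ and $r\geq1$. Let $\cL\subset\cV$ be the set of curves of the first kind. A curve of the second kind is a fibre at infinity of level $\geq2$ for a unique $\pi\in\cP$, and conversely. A fibre at infinity of level $1$ lying in $\Lambda$ belongs to $\cL$, as one sees by contracting the section.

\begin{lemma}\label{secondtree}
The group $\Gamma$ acts on a tree $\cT$ with vertex set $\cP\sqcup\cL$, with the following properties.

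(i) The neighbours of $\pi\in\cP$ are fibres at infinity of $\pi$ of level $1$.

(ii) The edges at $E\in\cL$ are labelled, injectively and $G_E$-equivariantly, by points of $E$. An edge going to $\pi\in\cP$ is labelled by the point leading to $C_\pi$.

(iii) Let $\Sigma(E)$ consist of the special point of $E\in\cL$ if there is one, and let $\Sigma(E)=E$ otherwise. Each $z\in\Sigma(E)$ labels an edge going to some $\pi_z\in\cP$. The stabilizer of $z$ in $G_E$ is $G^1_{\pi_z}$, for a suitable choice of $y$.
\end{lemma}

\begin{proof}
Let $\cV_\pi\subset\cV$ be the set of fibres at infinity of $\pi$ which lie in $\Lambda$ and have level $\geq2$. These sets form a partition of $\cV\setminus\cL$.

\smallskip\noindent
{\it Step 1: $\cV_\pi$ is a nonempty subtree.} By 4.3, for any fibre at infinity $F$, the sequence $F,F^+,F^{++},\dots$ eventually lies between $C_\pi$ and any other given section. Moreover, any two such sequences merge. If $F\in\Lambda$, then $F^+\in\Lambda$. These two curves meet in some completion, so they are adjacent in $\cV$ by Lemma \ref{node}.

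\smallskip\noindent
{\it Step 2: the neighbours of $F\in\cV_\pi$ are $F^+$ and curves $F_z$.} Let $z\in F$ be a point which leads to a section $C'\neq C_\pi$. It is enough to show that $F_z$ lies strictly between $F$ and $C'$.

Blow up $z$ in the adapted completion. The boundary becomes a chain $F_z,F,C_\pi,R_1,\dots$ with self-intersections $-1,-1$, followed by integers $\leq-2$. So both sides of the node $F_z\cap F$ are negative definite. In a completion which also contains $C'$, let $E$ be the curve of the path from $F$ to $F_z$ which is closest to $C'$. We have $E\neq F$.

By Lemma \ref{node}, the branch of $E$ containing $C_\pi$ is negative definite. It is thus not a whole fibre, so $E\neq C'$. If $E\neq F_z$, the same lemma gives two special points on $E$, neither of which leads to $C'$. This contradicts Lemma \ref{chain}(i). Hence $E=F_z$, as required.

\smallskip\noindent
{\it Step 3: conclusion.} Let $\cT$ be obtained from $\cV$ by collapsing each $\cV_\pi$ to a vertex $\pi$. Assertion (i) follows from Step 2, and (ii) from Lemma \ref{firsttree}.

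For (iii), start from $S_E$ and blow up the point $z$ of $E$ repeatedly until $E^2=0$. The boundary becomes a chain with self-intersections $0,-1$, followed by integers $\leq-2$. So $E$ is a fibre at infinity of level $1$ of a fibration $\pi_z$, and it is adjacent to $E^+\in\cV_{\pi_z}$. An element of $G_E$ fixes $z$ if and only if it preserves $\pi_z$, and we conclude by 4.3.
\end{proof}

For $X=\A^2$, this is the tree of the Jung--van der Kulk amalgam.

\section{Linearity over an Algebraically Closed Field}

This section contains the proofs of Theorems A and B.

\sub{6.1 A free product of finite index}

\begin{lemma}\label{main}
Assume that $\Card\cP\geq2$ and that no $\pi\in\cP$ is mobile. Then $\Gamma$ contains a $V$-product of finite index.
\end{lemma}

\begin{proof}
By Lemma \ref{chain}(iii), the integer $\nu$ of Lemma \ref{bound} can be chosen independently of $\pi$. Call $\pi$ {\it wide} if $H_\pi\subset G_\pi$. In this case, by 4.3, $H_\pi$ stabilizes each neighbour $E$ of $\pi$ in $\cT$. It fixes the point of $E$ leading to $C_\pi$, and acts freely on the other points.

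\smallskip\noindent
{\it Step 1: the groups $G_E$ for $E\in\cL$.} A connected solvable subgroup of $G_E$ fixes a point $z\in\Sigma(E)$, so it lies in $G^1_{\pi_z}$. By Lemma \ref{bound}(ii), it is trivial or equal to $H_{\pi_z}$. Thus $G_E$ contains no nontrivial torus. Its identity component is therefore unipotent, and is itself trivial or equal to some $H_{\pi_z}$.

In the second case, $z$ is its only fixed point on $E$, so $\pi_z$ is the unique wide neighbour of $E$.

In the first case, $E$ has no wide neighbour, $G_E$ is finite, and each point of $\Sigma(E)$ has a stabilizer of order at most $\nu$. We claim that $\Card G_E\leq(2\nu)!$. This is clear if $\Sigma(E)$ is a point. Otherwise let $P$ be a Sylow subgroup of $G_E$. If $P$ acts nontrivially on $E\simeq\P^1$, a nontrivial central element of its image has one or two fixed points, and $P$ permutes them. So in any case $P$ has an orbit of at most two points. Hence $\Card P\leq2\nu$, which proves the claim.

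\smallskip\noindent
{\it Step 2: a smaller tree.} By Step 1, the stars of the wide vertices of $\cT$ are disjoint. Collapse each of them to a point. We check the hypothesis of Lemma \ref{tree} at the three kinds of vertices of the new tree.

A remaining vertex $E\in\cL$ has a stabilizer of order at most $(2\nu)!$, and we take the trivial subgroup.

The star of a wide $\pi$ has stabilizer $G_\pi$, and we take $U_\pi$. An edge leaving the star starts at a neighbour $E$ of $\pi$, and its label is a point which does not lead to $C_\pi$. An element of $U_\pi$ fixing this edge stabilizes $E$, so it lies in $H_\pi$. It also fixes the label, so it is trivial.

Let $\pi$ be not wide. An element of $U_\pi$ which fixes an edge at $\pi$ lies in $\Phi=U_\pi\cap H_\pi$, a finite group of order at most $\nu$. In characteristic zero, $\Phi$ is trivial and we take $U_\pi$. In characteristic $p$, choose a complement of $\Phi$ in the $\F_p$-vector space $U_\pi$. It has at most $\nu$ conjugates under $G_\pi$. Their intersection is normal in $G_\pi$, has index at most $\nu^{\nu+1}$, and meets $\Phi$ trivially.

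All indices are bounded, so Lemma \ref{tree} applies.
\end{proof}

\sub{6.2 Proof of Theorem B}

\begin{ThmB}
Assume that $X$ has at least two $\A^1$-fibrations. If $X$ has a nontrivial $\G_m$-action, then $\Aut X$ is nonlinear. Otherwise a subgroup of finite index of $\Aut X$ embeds in $\SL(2,K[t])$.
\end{ThmB}

\begin{proof}
If some fibration is mobile, then $X$ has a nontrivial $\G_m$-action and $\Gamma$ is nonlinear, by Lemma \ref{mobile}.

Otherwise, Lemma \ref{main} gives a $V$-product $\Gamma'$ of finite index, which embeds in $\SL(2,K[t])$ by Lemma \ref{free}. It remains to see that every $\G_m$-action is then trivial. The group $K^*$ is divisible, so its image lies in $\Gamma'$. A torsion element of $\Gamma'$ is conjugate into a free factor, so its order is $1$ or the characteristic of $K$. Hence all roots of unity act trivially, and so does $\G_m$.
\end{proof}

\sub{6.3 Proof of Theorem A}

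\begin{ThmA}
The group $\Aut X$ is nonlinear if (i) $X\simeq\G_m\times\G_m$, or (ii) $X$ has nontrivial actions of $\G_a$ and of $\G_m$ whose general orbits have different closures. In all other cases it is linear over $K(t)$.
\end{ThmA}

\begin{proof}
{\it Case 1: $\cP=\emptyset$.} By (F3), (ii) fails. If $X=\G_m\times\G_m$, apply Lemma \ref{nonlinear} to $\lambda(s)(x,y)=(sx,y)$ and $u_n(x,y)=(x,x^ny)$.

Otherwise use Lemma \ref{rigid}. In case (a), a subgroup of finite index embeds in $\PGL(2,L)$, where $L$ is the function field of a curve. So $\Gamma$ is linear over $K(t)$. In case (b) we have $\dim T\leq1$, since every affine toric surface other than the torus has an $\A^1$-fibration. So $\Gamma$ acts on $T$ through $\{\pm1\}$, and it contains with finite index the product of $T$ and a countable free group. This product is linear over $K(t)$ by Lemma \ref{free}.

\smallskip\noindent
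{\it Case 2: $\cP=\{\pi\}$.} We have $\Gamma=G_\pi$. By (F3) and Lemma \ref{mobile}, (ii) holds if and only if $\pi$ is mobile, and then $\Gamma$ is nonlinear. If $\pi$ is not mobile, a subgroup of finite index embeds in $\PGL(2,K(B))$.

\smallskip\noindent
{\it Case 3: $\Card\cP\geq2$.} The general orbits of a nontrivial $\G_m$-action lie in the fibres of at most one fibration. So (ii) holds if and only if such an action exists, and Theorem B applies.
\end{proof}

\section{Linearity over a Finite Field}

In this section the previous constructions are applied over the algebraic closure.

\begin{ThmC}
For any affine surface $X_0$ over a finite field $\F_q$ of characteristic $p$, the group $\Gamma_0=\Aut X_0$ is linear over $\F_p(t)$.
\end{ThmC}

\begin{proof}
Automorphisms lift to the normalization, and a subgroup of finite index fixes its field of constants. So we can assume that $X=X_0\otimes K$ is a normal affine surface, where $K=\overline{\F}_q$. The group $\Gamma_0\subset\Aut X$ commutes with the Frobenius element $\sigma$ of the Galois group. We may replace $\F_q$ by a finite extension, since this only enlarges $\Gamma_0$.

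\smallskip\noindent
{\it Step 1: $\Card\cP\leq1$.} Assume that $\Card\cP=1$, or that assertion (a) of Lemma \ref{rigid} holds. After a finite extension, the function field of $X_0$ is $L(y)$, where $L$ is the function field of a curve over $\F_q$ and is stable under a subgroup of finite index of $\Gamma_0$. The group of automorphisms of $L$ is finite. So a subgroup of finite index embeds in $\PGL(2,L)$, which is linear over $\F_p(t)$.

Assume that assertion (b) holds. The elements of $T\cap\Gamma_0$ send generators of $\F_q[X_0]$ into a fixed finite dimensional $\F_q$-space, so $T\cap\Gamma_0$ is finite. Hence $\Gamma_0$ is countable and virtually free, and Lemma \ref{free} applies.

\smallskip\noindent
{\it Step 2: $\Card\cP\geq2$.} The tree $\cT$ is canonical, so $\sigma$ acts on it. After a finite extension, $\sigma$ fixes a vertex. Its fixed vertices form a $\Gamma_0$-stable subtree $\cT^\sigma$. We apply Lemma \ref{tree} to this subtree, with $V=\F_p[t]$.

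Let $\pi\in\cP$ be fixed by $\sigma$. In the notation of 4.2, the spaces $K+Kx$ and $K[x]+K[x]y$ are $\sigma$-stable, so $x$ and $y$ can be chosen over $\F_q$. The stabilizer $G_\pi\cap\Gamma_0$ then consists of triangular maps with coefficients in $\F_q$. In this group, the translations with $f$ divisible by $x^q-x$ form a normal subgroup of index at most $q^{q+3}$, which embeds in $V$. A translation which fixes an edge at $\pi$ stabilizes a fibre at infinity of level $1$, so it has $\deg f\leq1$. Hence this subgroup acts freely on the edges at $\pi$. In particular, each such edge has a stabilizer of order at most $q^{q+3}$ in $\Gamma_0$.

Let $E\in\cL$ be fixed by $\sigma$. It is a smooth curve of genus zero over $\F_q$, so it has $q+1$ rational points, and $\Sigma(E)$ contains one of them, say $z$. The fibration $\pi_z$ is fixed by $\sigma$, and the stabilizer of $z$ is that of the edge from $E$ to $\pi_z$. Therefore $G_E\cap\Gamma_0$ has order at most $(q+1)q^{q+3}$, and we take the trivial subgroup.

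By Lemmas \ref{tree} and \ref{free}, a subgroup of finite index of $\Gamma_0$ embeds in $\SL(2,\F_p[t])$.
\end{proof}

\section{Examples}

We illustrate the two cases of Theorem B. Here $K$ is algebraically closed.

\sub{8.1 Danielewski surfaces}
Let $P\in K[z]$ be nonconstant. The surface $xy=P(z)$ has the two $\A^1$-fibrations $x$ and $y$, and the $\G_m$-action $(sx,s^{-1}y,z)$. So its automorphism group is nonlinear. If $K=\overline{\F}_p$, each finitely generated subgroup is defined over a finite field, and is therefore linear by Theorem C.

\sub{8.2 Gizatullin surfaces with a linear group}
Let $a,b\geq3$. In the Hirzebruch surface of index $1$, take the negative section $C$ and two fibres $F$ and $R_1$. Blow up $a$ distinct points of $R_1\setminus C$, and let $R_2$ be one of the exceptional curves. Then blow up $b-1$ distinct points of $R_2\setminus R_1$. The chain $D=F\cup C\cup R_1\cup R_2$ has self-intersections $(0,-1,-a,-b)$. It meets every curve and supports an ample divisor, so its complement $X$ is a smooth affine surface. Surfaces with such a boundary are studied in \cite{BD1}\cite{BD2}.

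Elementary transformations turn the chain into $(0,0,-a,-b)$, and then into $(-a,-b,0,0)$. The last curve is $R_2$, which is thus the fibre at infinity of a second $\A^1$-fibration.

We claim that no fibration $\pi$ of $X$ is mobile. For a chain $(0,-m,-a_1,\dots,-a_r)$ with all $a_i\geq2$, the sequence $(a_i)$ is invariant under blow-ups and contractions, up to reversal \cite{FKZ}. So, after possibly exchanging $a$ and $b$, the boundary adapted to $\pi$ is a chain $F,C_\pi,R_1,R_2$ with $R_1^2=-a$ and $R_2^2=-b$. If $\pi$ were mobile, the $\G_m$-action of Lemma \ref{mobile} would be nontrivial on one of the two intersecting curves $R_1,R_2$. That curve would meet at most two other curves among $C_\pi$ and the components of the degenerate fibre.

Suppose that it is $R_1$. Then one point of $R_1$ has been blown up $a$ times, and $R_2$ is the last exceptional curve. Since $a\geq3$, the first one misses the boundary. This is impossible, as $X$ is smooth and affine.

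Suppose that it is $R_2$, and let $k$ be its multiplicity in the fibre. Its intersection number with the fibre is zero, so its second neighbour $R'$ has multiplicity $kb-1>k$. The curve $R'$ has no further neighbour, for such a curve would miss the boundary. Intersecting $R'$ with the fibre shows that $kb-1$ divides $k$, which is absurd.

By Lemmas \ref{main} and \ref{free}, a subgroup of finite index of $\Aut X$ embeds in $\SL(2,K[t])$.

\end{document}
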